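\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KC}{\mathbb{K}_{\mathcal C}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Si}{\Sigma^1_1}
\newcommand{\De}{\Delta^1_1}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\cat}{{}^\frown}
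\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title{Borel $\chi$-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which hereditary classes of graphs are $\chi$-bounded in the Borel setting. Suppose that a Borel graph $G$ omits, as induced subgraphs, some finite forest and some finite disjoint union of complete bipartite graphs. We prove that $G$ has countable Borel chromatic number if and only if it contains no Borel induced copy of three explicit graphs: the complete graph on the Cantor space, the graph that turns each $\E_0$-class into a clique, and the comparability graph of a tree order on the subsets of $\Q$. Both hypotheses are necessary, and so is each of the three obstructions. As a special case, we answer a question of Anderson and Bernshteyn about the Feldman--Moore theorem.
\end{abstract}

\maketitle

\section{Introduction}

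Our graphs have no loops or multiple edges, and $x\sim y$ means that the vertices $x$ and $y$ are adjacent. We write $G[U]$ for the subgraph of $G$ induced by $U$, and $\omega(G)$ for the supremum of the sizes of finite cliques in $G$. A \emphd{copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ is \emphd{$\F$-free} if it has no copy of a member of the family $\F$. A class of finite graphs is \emphd{$\chi$-bounded} if the chromatic numbers of its members are bounded by a function of their clique numbers. Much of the theory of such classes \cite{SS} is organized around the following statement (see \cite{BB} for recent work on it).

\begin{Conjecture}[Gy\'arf\'as \cite{Gya}, Sumner \cite{Sum}]\label{conj}
For every finite forest $T$, the class of finite $T$-free graphs is $\chi$-bounded.
\end{Conjecture}

This paper treats the corresponding problem for \emphd{Borel graphs}, whose vertices form a standard Borel space and whose adjacency relation is Borel. Following Kechris, Solecki, and Todorcevic \cite{KST}, we write $\chi_B(G)\leq\aleph_0$ if $V(G)$ is a union of countably many Borel independent sets, and we define finite values of the \emphd{Borel chromatic number} $\chi_B$ in the same way. A \emphd{Borel copy} of $H$ in $G$ is the image of a Borel injection $V(H)\to V(G)$ that preserves both adjacency and nonadjacency.

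In this setting there is more than one kind of large clique. One is the complete graph $\KC$ on the Cantor space $\C=\{0,1\}^{\N}$. Another is the graph $\K_0$ on $\C$ in which two distinct points are adjacent when they are $\E_0$-related, that is, when they differ in finitely many coordinates. Both graphs have uncountable Borel chromatic number. Anderson and Bernshteyn characterized Borel line graphs and used the characterization to recast the Feldman--Moore theorem \cite{FM,KST} in terms of $\K_0$ and the nine graphs whose exclusion defines line graphs \cite{Bei}.

\begin{Theorem}[{Anderson--Bernshteyn \cite[Corollary 1.6]{AB}}]\label{thm:AB}
A locally countable Borel graph with no copy of any of Beineke's nine graphs and no Borel copy of $\K_0$ has countable Borel chromatic number.
\end{Theorem}

They asked whether the hypotheses can be weakened, in particular whether fewer than nine graphs suffice, and they pointed to a Borel theory of $\chi$-boundedness as the natural context. The general problem is this:
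\begin{quote}
\textsl{Which finite graphs must be excluded so that clique-like structures become the only obstacles to a countable Borel coloring?}
\end{quote}

Two examples give necessary conditions. The graph $\mathbb G_0$ of \cite{KST} is an acyclic graph on $\C$ with $\chi_B(\mathbb G_0)>\aleph_0$, and the ends of each of its edges differ in exactly one coordinate. So a forest must be excluded, as in Conjecture~\ref{conj}. Next, let $\mathbb B_0$ be the graph on $\C$ that joins two points when they differ in a finite odd number of coordinates. It includes $\mathbb G_0$, so $\chi_B(\mathbb B_0)>\aleph_0$, and yet all of its components are complete bipartite. Thus the literal Borel version of Conjecture~\ref{conj} fails already for the four-vertex path. We must also exclude a \emphd{bicluster graph}, meaning a disjoint union of complete bipartite graphs (isolated vertices are allowed).

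Beyond locally countable graphs, a third kind of clique-like structure appears. For $x,y\subseteq\Q$, write
\[
x\sqsubset y \iff x=y\cap(-\infty,q)\text{ for some }q\in y .
\]
This is a Borel strict partial order in which the predecessors of any point form a chain. Let $\Sg$ be the graph on the power set of $\Q$ that joins $x$ and $y$ when $x\sqsubset y$ or $y\sqsubset x$. The well-ordered subsets of $\Q$ form Kurepa's nonspecial tree \cite{Kur}, so even the ordinary chromatic number of $\Sg$ is uncountable. Nevertheless, $\Sg$ has no copy of the path $P_4$ or the cycle $C_4$, and no Borel copy of $\KC$ or $\K_0$ (see Appendix~\ref{app:S}). Our main theorem says that there is no fourth obstruction.

\begin{Theorem}\label{thm:main}
Let $G$ be a Borel graph that has no copy of some finite forest and no copy of some finite bicluster graph. Then $\chi_B(G)\leq\aleph_0$ if and only if $G$ contains no Borel copy of $\KC$, $\K_0$, or $\Sg$.
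\end{Theorem}

This leads to a complete solution of the problem above. All the natural ways to interpret it turn out to be equivalent.

\begin{Theorem}\label{thm:class}
For any family $\F$ of nonempty finite graphs, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\F$ contains a forest and a bicluster graph \textup(possibly the same graph\textup);
\item every $\F$-free Borel graph $G$ with $\chi_B(G)>\aleph_0$ contains a Borel copy of $\KC$, $\K_0$, or $\Sg$;
\item every locally countable $\F$-free Borel graph $G$ with $\chi_B(G)>\aleph_0$ contains a Borel copy of $\K_0$;
\item every locally countable triangle-free $\F$-free Borel graph $G$ satisfies $\chi_B(G)\leq\aleph_0$;
\item there is $f\colon\N\to\N$ such that $\chi_B(G)\leq f(\omega(G))$ for all $\F$-free Borel graphs $G$ with $\omega(G)<\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2). Since $\KC$ and $\Sg$ are not locally countable, (2)$\Rightarrow$(3). The implications (3)$\Rightarrow$(4) and (5)$\Rightarrow$(4) are trivial. If $\F$ contains no forest then $\mathbb G_0$ is $\F$-free, and if $\F$ contains no bicluster graph then $\mathbb B_0$ is $\F$-free; hence (4)$\Rightarrow$(1). Finally, (1)$\Rightarrow$(5) is a short deduction from a theorem of Kierstead and Penrice, given in Appendix~\ref{app:finite}.
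\end{proof}

A single graph satisfies (1) exactly when it is a disjoint union of stars. Among Beineke's graphs, the claw $K_{1,3}$ is a star and the other eight contain triangles. This settles the question of Anderson and Bernshteyn.

\begin{Corollary}
Theorem~\ref{thm:AB} remains true for a subfamily of Beineke's graphs if and only if that subfamily contains the claw.
\end{Corollary}

Theorem~\ref{thm:main} also applies to \emphd{forest orders}, the partial orders in which the predecessors of each point form a chain. Their comparability graphs are $\{P_4,C_4\}$-free, so we obtain a Borel characterization of special trees.

\begin{Corollary}
A Borel forest order is a union of countably many Borel antichains if and only if its comparability graph contains no Borel copy of $\KC$, $\K_0$, or $\Sg$.
\end{Corollary}

The $\mathbb G_0$-dichotomy \cite{KST} characterizes uncountable Borel chromatic number by a single graph, but only up to homomorphisms, which carry no information about nonedges. For arbitrary analytic graphs, there is no single obstruction even under injective homomorphisms (Lecomte \cite{Lec}), nor a finite list of them (Lecomte and Zelen\'y \cite{LZ}). Our proof borrows two ideas from those papers. One is to present a graph by continuous open maps in the Gandy--Harrington topology. The other is the identity $g\circ g'=g$, which underlies their examples and our notion of rigidity. Hindman's theorem was applied to $\E_0$ by Conley \cite{Con}, and the parity coloring behind $\mathbb B_0$ was used against Borel Ramsey statements by Gao and Xiao \cite{GX}. The last step in finding $\K_0$ uses a theorem of Miller, as in \cite{AB}. Nothing below depends on Conjecture~\ref{conj}.

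The background results we need are collected in \S\ref{sec:tools}. In \S\ref{sec:outline} we set up the proof of Theorem~\ref{thm:main} and state its three main steps. These are proved in \S\S\ref{sec:descend}--\ref{sec:neutral}, and \S\ref{sec:finish} completes the argument.

\section{Tools from descriptive set theory and Ramsey theory}\label{sec:tools}

For classical descriptive set theory we follow \cite{Kec}. We use three Ramsey-type theorems. The first combines the perfect set theorem with Galvin's theorem \cite[Theorems 29.1 and 19.7]{Kec}.

\begin{Theorem}[Galvin]\label{thm:galvin}
In a Borel graph on a Polish space, every uncountable analytic set of vertices includes a Cantor set that is a clique or is independent.
\end{Theorem}

For sets $A,B\subseteq\N$, we write $A<B$ if every element of $A$ is less than every element of $B$.

\begin{Theorem}[Hindman \cite{Hin}]\label{thm:hindman}
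If the nonempty finite subsets of an infinite set $M\subseteq \N$ are colored with finitely many colors, then there are nonempty finite subsets $B_0<B_1<\cdots$ of $M$ all of whose nonempty finite unions have the same color.
\end{Theorem}

\begin{Theorem}[{Miller \cite[Proposition 3]{Mil}}]\label{thm:miller}
For every meager $R\subseteq\C^2$, there is a continuous injection $\C\to\C$ that sends $\E_0$-related pairs to $\E_0$-related pairs and all other pairs into the complement of $R$.
\end{Theorem}

We also need some effective descriptive set theory \cite{Mos,Sac}. Let $\Baire=\N^\N$, and identify its finite powers with $\Baire$. Write $x\preceq y$ if $x\in\De(y)$. This is a $\Pi^1_1$ quasi-order in which every point has countably many predecessors. We write $x\equiv y$ if $x\preceq y\preceq x$, and $x\prec y$ if $x\preceq y$ and $y\not\preceq x$. The \emphd{Gandy--Harrington topology} is generated by the countably many $\Si$ sets. Let $\Omega=\{x:\omega_1^x=\omega_1^{\mathrm{CK}}\}$. The following facts are standard, and they relativize to any parameter.
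\begin{enumerate}[label=(E\arabic*)]
\item The set $\Omega$ is $\Si$ and meets every nonempty $\Si$ set. In the Gandy--Harrington topology, $\Omega$ is a Polish space whose $\Si$ subsets are clopen. (See \cite[\S3]{LZ} for this formulation.)
\item If $g$ is a partial function with $\Si$ graph, then $g(x)\preceq x$ for all $x\in\dom g$. Conversely, if $x\in\Omega$ and $y\preceq x$, then $y=g(x)$ for some such $g$. (Use \cite[4D.2]{Mos} and the fact that $\Pi^1_1$ sets are open in $\Omega$.)
\item Every element of a countable $\Si$ set is $\De$ \cite[4F.1]{Mos}.
\item If $G$ is a $\De$ graph on $\Baire$ with $\chi_B(G)>\aleph_0$, then there is a nonempty $\Si$ set all of whose nonempty $\Si$ subsets contain an edge. (This is the first step in the proof of the $\mathbb G_0$-dichotomy in \cite[\S6]{KST}.)
\end{enumerate}
Here and below, a set \emphd{contains an edge} if it contains two adjacent vertices. The next lemma is a form of Kreisel's basis theorem.

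\begin{Lemma}[Cone avoidance]\label{lem:cone}
Let $B$ be a nonempty $\Si(u)$ set, and let $C$ be a countable set with $c\not\preceq u$ for all $c\in C$. Then there is $y\in B$ such that $c\not\preceq(u,y)$ for all $c\in C$.
\end{Lemma}

\begin{proof}
Relativize to $u$ and work in the nonempty Polish space $B\cap\Omega$. Let $c\in C$, and let $g$ be a partial function with $\Si$ graph. The set $g^{-1}(c)$ is closed. It has empty interior, since otherwise $\{c\}$ would be $\Si$, contrary to (E3). By the Baire category theorem some $y$ avoids all of these sets, and by (E2) this $y$ works.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{Cores and arrows}

All three obstructions have uncountable Borel chromatic number, which gives one direction of Theorem~\ref{thm:main}. For the other, we fix until the end of \S\ref{sec:finish} a graph $G$ as in the theorem such that $\chi_B(G)>\aleph_0$ and $G$ has no Borel copy of $\KC$. Our goal is to find a Borel copy of $\K_0$ or $\Sg$.

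Fix a finite tree $T$ and integers $k,t\geq1$ such that $G$ has no copy of $T$ and no copy of $kK_{t,t}$, the disjoint union of $k$ copies of $K_{t,t}$. Put $\tau=|V(T)|$. We enumerate $V(T)$ so that every vertex after the first has exactly one earlier neighbor. Since $V(G)$ is uncountable, we may assume that $V(G)=\Baire$ and, after relativizing, that $G$ is $\De$.

A \emphd{core} is a nonempty $\Si$ set $X\subseteq\Omega$ such that $G[X]$ is $K_{t,t}$-free and every nonempty $\Si$ subset of $X$ contains an edge. A nonempty $\Si$ subset of a core is again a core.

\begin{Lemma}\label{lem:core}
The graph $G$ has a core.
\end{Lemma}

\begin{proof}
Let $Y$ be the intersection of $\Omega$ with the set from (E4). In the Gandy--Harrington topology, $Y$ is a Polish space without isolated points, and the adjacency relation $R\subseteq Y^2$ is Borel in the product topology.

We claim that $R$ is meager in $X^2$ for some nonempty $\Si$ set $X\subseteq Y$. If not, then every nonempty open set includes disjoint nonempty clopen sets on whose product $R$ is comeager. We can then build a Cantor scheme $(V_s)$ of clopen sets with vanishing diameters, together with dense open sets $D_{s,j}\subseteq V_{s\cat0}\times V_{s\cat1}$ such that $\bigcap_jD_{s,j}\subseteq R$. At level $n$, we shrink the sets so that $V_r\times V_{r'}\subseteq D_{s,j}$ whenever $j\leq n$ and the strings $r,r'$ of length $n$ extend $s\cat0$ and $s\cat1$, respectively. The resulting Cantor set is a Borel copy of $\KC$, a contradiction.

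It remains to show that $G[X]$ is $K_{t,t}$-free. Otherwise, the $2t$-tuples that enumerate a copy of $K_{t,t}$ in $X$ form a nonempty $\Si$ set. Its intersection $B$ with $\Omega$ is a nonempty Polish space, and the coordinate projections $B\to X$ are continuous and open. The union of $R$ and the diagonal is meager in $X^2$, and preimages of meager sets under continuous open maps are meager. So a generic element of $B^k$ consists of $k$ disjoint copies of $K_{t,t}$ with no edges between them, a contradiction.
\end{proof}

Fix a core $X$. From now on, topological terms refer to the Gandy--Harrington topology on $X$, and diameters refer to a fixed complete compatible metric bounded by $1$. A continuous map from $\C$ to $X$ is also continuous as a map to $\Baire$.

An \emphd{arrow} is a partial function from $X$ to $X$ whose graph is a nonempty $\Si$ set. We identify arrows with their graphs and write $gx$ for $g(x)$. A \emphd{restriction} of an arrow always means a restriction to a nonempty $\Si$ subset of its domain. There are countably many arrows. They are continuous and open, they have clopen domains and images, and a nonempty composition of arrows is an arrow. By (E2), points $x,y\in X$ satisfy $y\preceq x$ if and only if $y=gx$ for some arrow $g$.

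Each of the relations $=$, $\sim$, and $\preceq$ on $X$ is a union of $\Si$ sets, and so is its complement. This gives the following principle, which we use throughout.

\begin{Lemma}[Persistence]\label{lem:persist}
Let $g$ and $g'$ be arrows defined at $x$. Each of the statements $gu=g'u$, $gu\sim g'u$, and $gu\preceq g'u$ has a constant truth value for $u$ in some neighborhood of $x$.
\end{Lemma}

\subsection{Main steps of the proof of Theorem~\ref{thm:main}}

The first step shows that all edges of the core are given by arrows. An edge $xy$ in $X$ is \emphd{flat} if $x\equiv y$. A \emphd{descending path} is an induced path $v_0,\dots,v_n$ in $X$ with $v_0\succ v_1\succ\dots\succ v_n$.

\begin{Theorem}[Edges descend]\label{thm:descend}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $I\subseteq X$ be an independent set of size $t$, and let $y\in X$ be adjacent to all of $I$. If $u\in\Baire$ satisfies $x\preceq u$ for all $x\in I$, then $y\preceq u$.
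\item The ends of every edge in $X$ are $\preceq$-comparable.
\item Every descending path has fewer than $\tau$ edges.
\end{enumerate}
\end{Theorem}

\begin{proof}
See \S\ref{sec:descend}.
\end{proof}

The second step is a recurrence theorem. We need it in three situations, so we state it abstractly. A \emphd{fan} is a pair $(u,J)$, where $u\in X$ and $J\subseteq X$ is a nonempty finite set of neighbors of $u$. The fan is \emphd{inside} $V$ if $\{u\}\cup J\subseteq V$. We write $v\sim J$ if $v$ is adjacent to every vertex of $J$.

\begin{Definition}[Fan systems]
A \emphd{fan system} consists of a nonempty $\Si$ set $U\subseteq X$, a set $\QQ$ of arrows with domains and images in $U$, and a set $H$ of fans inside $U$. We require that $\QQ$ contain $\mathrm{id}_U$ and be closed under nonempty compositions, and that the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item If $(u,J)\in H$, $g\in\QQ$, and $gu\sim J$, then $(gu,J)\in H$.
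\item There is $m\in\N$ such that for each $(u,J)\in H$, the set $\{gu: g\in\QQ,\ gu\sim J\}$ has no independent subset of size $m$.
\item For every nonempty open $V\subseteq U$ and every finite set $W\subseteq\QQ$ of arrows defined on $V$, there is $(u,J)\in H$ inside $V$ such that each $gu$ with $g\in W$ is adjacent to all or none of $J$.
\item For every nonempty open $V\subseteq U$, there are a nonempty open $V'\subseteq V$ and a finite set $W\subseteq\QQ$ of arrows defined on $V'$ and mapping it into $V\setminus V'$, with the following property: for each $(u,J)\in H$ inside $V'$, some $gu$ with $g\in W$ has a neighbor in $J$.
\end{enumerate}
\end{Definition}

In our applications, (F2) comes from the absence of a complete bipartite graph, and (F4) comes from the absence of $T$.

\begin{Definition}[Stages]
A \emphd{stage} on a nonempty set $U\subseteq X$ is a $\Si$ equivalence relation $E$ on $U$ such that every nonempty open subset of $U$ contains an edge with $E$-related ends. For an arrow $g$, we let $\ker g$ be the equivalence relation on $\dom g$ given by $gx=gy$.
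\end{Definition}

For example, $X^2$ is a stage. The restriction of a stage to a nonempty $\Si$ subset is a stage.

\begin{Theorem}[Recurrence]\label{thm:rec}
Let $(U,\QQ,H)$ be a fan system, and suppose that $G$ has no Borel copy of $\K_0$. Then some arrow in $\QQ$ has a restriction $g$ such that $\ker g$ is a stage and $gu\sim u$ for all $u\in\dom g$.
\end{Theorem}

\begin{proof}
See \S\ref{sec:rec}.
\end{proof}

The kernel of an injective arrow is never a stage. This lets us deduce the following in \S\ref{sec:flat}.

\begin{Corollary}\label{cor:flat}
If every nonempty open subset of $X$ contains a flat edge, then $G$ contains a Borel copy of $\K_0$.
\end{Corollary}

The third step deals with cores that have no flat edges.

\begin{Definition}[Rigid arrows and neutral pairs]
Let $E$ be a stage. An arrow $r$ is \emphd{$E$-rigid} if $r\subseteq E$ and $\ker r$ is a stage. Let $g$ be an arrow and let $E$ be a stage on $\im g$. The pair $(g,E)$ is \emphd{neutral} if for every $v\in\dom g$ we have $gv\sim v$ and, for every $E$-rigid arrow $r$ defined at $gv$,
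\[
rgv\sim gv\ \Longrightarrow\ rgv\sim v.
\]
\end{Definition}

\begin{Theorem}[Neutral pairs]\label{thm:neutral}
Suppose that $X$ has no flat edges and that $G$ has no Borel copy of $\K_0$. Then for every stage $E$, there is a neutral pair $(g,E')$ such that $g$ is $E$-rigid and $E'\subseteq E$.
\end{Theorem}

\begin{proof}
See \S\ref{sec:neutral}.
\end{proof}

\subsection{Finishing the proof}

Think of $gv$ as a predecessor of $v$ in a tree. An arrow that preserves $\ker g$ moves $v$ without moving its predecessor, and so it can be used to insert a new vertex between the two. Neutrality guarantees that the new vertex is adjacent to everything above it. In \S\ref{sec:finish} we perform such insertions once for each rational number, and the limit is a Borel copy of $\Sg$.

\section{Proof of Theorem~\ref{thm:descend}}\label{sec:descend}

\begin{proof}[Proof of \textup{(a)}]
The common neighbors of $I$ in $X$ form a $\Si(u)$ set. It has no independent subset of size $t$, since $G[X]$ is $K_{t,t}$-free, and it includes no Cantor clique. By Theorem~\ref{thm:galvin} it is countable, so (E3) applies.
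\end{proof}

For the other two parts we grow a copy of $T$ one leaf at a time, using the next lemma.

\begin{Lemma}[Adding a leaf]\label{lem:leaf}
Let $u\in X$, and let $B\subseteq X$ be a nonempty $\Si(u)$ set such that $y\not\preceq u$ for all $y\in B$. For every finite $F\subseteq X$, there is $y\in B$ such that for all $f\in F$:
\begin{itemize}
\item $y\not\preceq f$, and
\item if $f\not\preceq u$, then $f\not\preceq y$ and $f\not\sim y$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (E3), $B$ is uncountable, so it includes an infinite independent set by Theorem~\ref{thm:galvin}. Put $n=t|F|+1$. The $n$-tuples of distinct, pairwise nonadjacent elements of $B$ form a nonempty $\Si(u)$ set. Let
\[
C=\{c: c\not\preceq u\text{ and }c\preceq f\text{ for some }f\in F\}.
\]
By Lemma~\ref{lem:cone}, there is such a tuple $\bar y=(y_1,\dots,y_n)$ with $c\not\preceq\bar y$ for all $c\in C$.

No $y_i$ lies in $C$, and $y_i\not\preceq u$, so every $y_i$ satisfies the first condition. Now let $f\in F$ with $f\not\preceq u$. Then $f\in C$, so $f\not\preceq\bar y$. Hence $f\not\preceq y_i$ for all $i$, and by (a), $f$ is adjacent to fewer than $t$ of the $y_i$. As $n>t|F|$, some $y_i$ is adjacent to no such $f$.
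\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $A$ be the set of ordered pairs of adjacent, $\preceq$-incomparable vertices of $X$. It is symmetric and $\Si$. Suppose that $A\neq\emptyset$. We embed $T$ vertex by vertex into the projection of $A$, keeping the images pairwise incomparable. To attach a leaf to an image $u$, apply Lemma~\ref{lem:leaf} with $B=\{y:(u,y)\in A\}$ and with $F$ the set of images chosen so far. The resulting vertex $y$ is incomparable with all of $F$, and $u$ is its only neighbor in $F$. So we obtain a copy of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Suppose that $v_0,\dots,v_\tau$ is a descending path, and choose arrows $g_j$ with $g_jv_j=v_{j+1}$. Let $\Pi$ be the set of descending paths $w_0,\dots,w_\tau$ with $g_jw_j=w_{j+1}$ for all $j<\tau$. This set is $\Si$, and so is its projection $U_j$ to coordinate $j$. For $u\in U_{j+1}$, the set
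\[
B_j(u)=\{y\in U_j: g_jy=u\}
\]
is nonempty and $\Si(u)$, and none of its elements is $\preceq u$.

Root $T$ at its first vertex, and send the root into $U_\tau$. We send each vertex of depth $i$ into $U_{\tau-i}$, maintaining the condition that $f\preceq u$ holds for images $f,u$ only when $f$ is $u$ or an ancestor of $u$. To attach a child to an image $u\in U_{j+1}$, apply Lemma~\ref{lem:leaf} to $B_j(u)$ and the set of images chosen so far. The resulting vertex $y$ is new, and the condition is maintained. Together with its ancestors, $y$ forms a final segment of a path in $\Pi$, so the only ancestor adjacent to it is $u$. Every other image $f$ satisfies $f\not\preceq u$, and hence $f\not\sim y$. Again we obtain a copy of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rec}}\label{sec:rec}

\subsection{A sufficient condition for a Borel copy of $\K_0$}

Identify $\C$ with the power set of $\N$. Call a graph on $\C$ \emphd{tail-invariant} if $a\cup c\sim b\cup c\iff a\sim b$ whenever $a,b$ are finite and $a\cup b<c$.

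\begin{Lemma}\label{lem:ramsey}
Let $\Gamma$ be a tail-invariant graph on $\C$ in which no $m$ distinct finite sets are pairwise nonadjacent. Then there is a continuous injection $\rho\colon\C\to\C$ that sends distinct $\E_0$-related points to adjacent points.
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being vacuous. We try to choose nonempty finite sets $A_0<A_1<\cdots$ so that for each $j$, the set $F_j$ of all unions of subfamilies of $\{A_i:i<j\}$ is a clique. If we succeed, then $\rho(\beta)=\bigcup_{i\in\beta}A_i$ works by tail-invariance.

Suppose instead that $A_j$ cannot be chosen. For each nonempty finite set $A$ lying above the sets already chosen, both $F_j$ and $\{b\cup A:b\in F_j\}$ are cliques, but their union is not. So there are $a,b\in F_j$ with $a\not\sim b\cup A$. By Theorem~\ref{thm:hindman}, there are such sets $B_0<B_1<\cdots$ and a single pair $(a,b)$ that works for all their nonempty finite unions. Define
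\[
\sigma(\beta)=b\cup B_0\cup\bigcup_{i\in\beta}B_{i+1}.
\]
Then $\sigma$ is a continuous injection, and the pullback of $\Gamma$ under $\sigma$ is tail-invariant. For finite $\beta$, the set $\sigma(\beta)$ is finite, distinct from $a$, and not adjacent to $a$. Hence the pullback satisfies the hypothesis with $m-1$ in place of $m$. Compose $\sigma$ with the map given by the induction hypothesis.
\end{proof}

\begin{Lemma}[Doubling]\label{lem:double}
Let $x\in X$, and let $S$ be a set of arrows defined at $x$ that contains a restriction of the identity. Suppose that $\{gx:g\in S\}$ has no independent subset of size $m$. Suppose also that there are arrows $h_n$ with $h_nx\to x$ such that for each $g\in S$ and all sufficiently large $n$,
\[
g\circ h_n\in S\qquad\text{and}\qquad gh_nx\neq gx.
\]
Then $G$ contains a Borel copy of $\K_0$.
\end{Lemma}

\begin{proof}
We choose arrows $p_s\in S$ for finite binary strings $s$, and $\Si$ neighborhoods $U_j$ of $x$, such that for all strings $s,s'$ of length $j$:
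\begin{enumerate}[label=(\roman*)]
\item $U_j\subseteq\dom p_s$, and $p_s(U_j)$ has diameter at most $2^{-j}$;
\item $p_s(U_j)\cap p_{s'}(U_j)=\emptyset$ if $s\neq s'$;
\item the truth value of $p_su\sim p_{s'}u$ is constant for $u\in U_j$;
\item $p_{s\cat0}=p_s$ and $p_{s\cat1}=p_s\circ e_j$, where $e_j$ is an arrow defined on $U_{j+1}$, and $U_{j+1}\cup e_j(U_{j+1})\subseteq U_j$.
\end{enumerate}
Let $p_\emptyset$ be the given restriction of the identity, and let $U_0$ be its domain. Given level $j$, take $e_j=h_n$ with $n$ so large that $h_nx\in U_j$ and the displayed conditions hold for all $p_s$ of that level. The points $p_sx$ of level $j+1$ are then distinct. By continuity and Lemma~\ref{lem:persist}, a sufficiently small $U_{j+1}$ works.

The clopen sets $p_s(U_{|s|})$ form a Cantor scheme, so $\psi(\alpha)=\lim_jp_{\alpha|j}x$ defines a continuous injection $\C\to X$. If $|s|=j$ and $\beta\in\C$, then $\psi(0^j\cat\beta)\in U_j$, and the continuity of $p_s$ gives
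\[
\psi(s\cat\beta)=p_s\psi(0^j\cat\beta).
\]
By (iii), for $|s|=|s'|$ we have $\psi(s\cat\beta)\sim\psi(s'\cat\beta)$ if and only if $p_sx\sim p_{s'}x$. So the pullback of $G$ under $\psi$ satisfies the hypotheses of Lemma~\ref{lem:ramsey}. We obtain a continuous injection $\varphi\colon\C\to X$ that sends distinct $\E_0$-related points to adjacent vertices.

Let $R=\{(\alpha,\beta):\varphi(\alpha)\sim\varphi(\beta)\}$ and $R_0=\{(\alpha,\beta)\in R:\varphi(\beta)\preceq\varphi(\alpha)\}$. The set $R_0$ is coanalytic and has countable vertical sections, so it is meager by the Kuratowski--Ulam theorem. By Theorem~\ref{thm:descend}(b), $R=R_0\cup R_0^{-1}$, so $R$ is meager too. Composing $\varphi$ with the map from Theorem~\ref{thm:miller} gives a Borel copy of $\K_0$.
\end{proof}

\subsection{Types}

We now prove Theorem~\ref{thm:rec}. Let $(U,\QQ,H)$ be a fan system, let $m$ be as in (F2), and assume that $G$ has no Borel copy of $\K_0$. For an arrow $g$, let $Z_g$ be the closed set of points all of whose neighborhoods contain an edge $vw$ with $gv=gw$. By the Baire category theorem, we can fix $x\in U$ with two properties.
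\begin{enumerate}[label=(G\arabic*)]
\item For each $n\geq1$, the point $x$ lies in a set $V'$ obtained by applying (F4) to an open set $V$ of diameter less than $1/n$.
\item For each arrow $g$, the point $x$ is not on the boundary of $Z_g$.
\end{enumerate}
Indeed, for each $n$ and each $g$, the condition defines a dense open subset of $U$. In the rest of the proof, $V$ ranges over open neighborhoods of $x$ in $U$, and $W$ ranges over finite subsets of $\QQ_x=\{g\in\QQ:x\in\dom g\}$.

A fan $(u,J)\in H$ \emphd{realizes} a set $z\subseteq\QQ_x$ \emphd{on} $W$ if for every $g\in W$, the vertex $gu$ is defined, is adjacent to all of $J$ if $g\in z$, and is adjacent to none of $J$ if $g\notin z$. Call $z$ a \emphd{type} if for all $V$ and $W$, some fan in $H$ inside $V$ realizes $z$ on $W$. The types form a closed subset of the compact space $2^{\QQ_x}$, and this subset is nonempty by (F3) and compactness. Every type contains $\mathrm{id}_U$.

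\begin{Claim}\label{cl:types}
Let $z$ be a type.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\{gx:g\in z\}$ has no independent subset of size $m$.
\item For every $V$, there is $h\in z$ with $hx\in V\setminus\{x\}$.
\end{enumerate}
\end{Claim}

\begin{proof}
(i) Suppose that $g_1,\dots,g_m\in z$ give an independent set of size $m$ at $x$. By Lemma~\ref{lem:persist}, they do so at every $u$ near $x$. Realizing $z$ on $\{g_1,\dots,g_m\}$ near $x$ contradicts (F2).

(ii) By (G1), there are $V'\ni x$ and $W$ as in (F4) such that the arrows in $W$ map $V'$ into $V\setminus V'$. Realize $z$ on $W$ by a fan $(u,J)$ inside $V'$. For some $h\in W$, the vertex $hu$ has a neighbor in $J$, so $h\in z$.
\end{proof}

For a type $z$ and $h\in z$, let $z^h=\{g\in\QQ_x:g\circ h\in z\}$. Let $\Succ(z)$ be the set of all $z'\subseteq\QQ_x$ such that for all $V$ and $W$, there is $h\in z$ with
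\[
hx\in V\setminus\{x\}\qquad\text{and}\qquad z^h\cap W=z'\cap W.
\]
The set $\Succ(z)$ is closed. It is nonempty by Claim~\ref{cl:types}(ii) and compactness.

\begin{Claim}\label{cl:succ}
If $z$ is a type and $z'\in\Succ(z)$, then $z'$ is a type and $\Succ(z')\subseteq\Succ(z)$.
\end{Claim}

\begin{proof}
Fix $V$ and $W$. We may shrink $V$ so that all arrows in $W$ are defined on it. Choose $h\in z$ with $hx\in V$ and $z^h\cap W=z'\cap W$. Realize $z$ on $\{h\}\cup\{g\circ h:g\in W\}$ by a fan $(u,J)$ inside $V\cap h^{-1}(V)$. Then $hu\sim J$, so $(hu,J)\in H$ by (F1). This fan is inside $V$ and realizes $z'$ on $W$. Thus $z'$ is a type.

Now let $z''\in\Succ(z')$, and fix $V$ and $W$ as before. Choose $h'\in z'$ with $h'x\in V\setminus\{x\}$ and $(z')^{h'}\cap W=z''\cap W$. Next choose $h\in z$ such that $h'hx\in V\setminus\{x\}$ and $z^h$ agrees with $z'$ on $\{h'\}\cup\{g\circ h':g\in W\}$. Then $h'\circ h\in z$, and for $g\in W$,
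\[
g\in z^{h'\circ h}\iff g\circ h'\in z^h\iff g\circ h'\in z'\iff g\in z''.
\]
Hence $z''\in\Succ(z)$.
\end{proof}

We now argue as in Birkhoff's recurrence theorem. By compactness and Zorn's lemma, there is a minimal nonempty closed set $M$ of types such that $\Succ(z)\subseteq M$ for all $z\in M$. Fix $z\in M$. By Claim~\ref{cl:succ} and minimality, $\Succ(z)=M$, and so $z\in\Succ(z)$. Thus there are $h_n\in z$ such that $h_nx\neq x$, $h_nx\to x$, and for each $g\in z$ we have $g\circ h_n\in z$ for all large $n$.

Passing to a subsequence, we may assume that each $g\in z$ satisfies either $gh_nx=gx$ for all large $n$, or $gh_nx\neq gx$ for all large $n$. In the first case, we call $g$ \emphd{anchored}. An anchored arrow $g$ has $gx\neq x$, since otherwise $g$ would be the identity near $x$ by Lemma~\ref{lem:persist}.

\begin{Claim}\label{cl:anchor}
For every $V$ and every finite set $W$ of anchored arrows, there is an anchored arrow $g$ such that $gx\in V$ and $wgx=wx$ for all $w\in W$.
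\end{Claim}

\begin{proof}
Let $S$ be the set of $g\in z$ such that $gx\in V$ and $wgx=wx$ for all $w\in W$. It contains $\mathrm{id}_U$. If $g\in S$ and $n$ is large, then $g\circ h_n\in z$ and $gh_nx\in V$. Moreover, for $w\in W$ we have $wgh_nx=wh_nx=wx$, by Lemma~\ref{lem:persist} and because $w$ is anchored. So $g\circ h_n\in S$. If $S$ had no anchored element, then Claim~\ref{cl:types}(i) and Lemma~\ref{lem:double} would give a Borel copy of $\K_0$.
\end{proof}

Use Claim~\ref{cl:anchor} to choose anchored arrows $g_1,\dots,g_m$ with $g_ig_jx=g_ix$ for $i<j$. By Lemma~\ref{lem:persist}, we can take $u=g_jx$ so close to $x$ that for each $i<j$ we have $g_iu\neq u$, and $g_iu\sim u$ if and only if $g_ix\sim x$. Since $g_iu=g_ix$, the vertices $g_1x,\dots,g_mx$ are distinct, and for $i<j$,
\[
g_ix\sim g_jx\iff g_ix\sim x.
\]
By Claim~\ref{cl:types}(i), some $g=g_i$ therefore satisfies $gx\sim x$.

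Every tail of the sequence $(h_nx)$ takes infinitely many values, so it contains an edge by Claim~\ref{cl:types}(i). Since $g$ is anchored and $h_nx\to x$, it follows that $x\in Z_g$. By (G2), $x$ lies in the interior of $Z_g$. Restrict $g$ to a $\Si$ neighborhood of $x$ that is included in $Z_g$ and on which $gu\sim u$. This restriction is as required, and Theorem~\ref{thm:rec} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:flat}}\label{sec:flat}

Call a fan $(u,J)$ a \emphd{flat star} with $|J|$ leaves if $J$ is independent and $y\equiv u$ for all $y\in J$. There are two cases.
\begin{enumerate}[label=(\Alph*)]
\item For some $m\geq1$, some nonempty $\Si$ set $U\subseteq X$ has no flat star with $m$ leaves inside it. Then let $H$ consist of the flat stars inside $U$ with one leaf.
\item Otherwise, let $U=X$, and let $H$ consist of the flat stars with $t$ leaves.
\end{enumerate}
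In both cases, let $\QQ$ be the set of injective arrows with domain and image in $U$. Points $u,v\in U$ satisfy $u\equiv v$ if and only if $v=gu$ for some $g\in\QQ$: to find $g$, intersect an arrow taking $u$ to $v$ with the inverse of an arrow taking $v$ to $u$, and with $U^2$. In particular, (F1) holds.

Condition (F2) holds in case (A) by the choice of $U$, and in case (B) because $G[X]$ is $K_{t,t}$-free. For (F3), in case (A) take any flat edge in $V$. In case (B), take a flat star $(u,J)$ inside $V$ with $t2^{|W|}$ leaves, and keep $t$ leaves that have the same neighbors among the vertices $gu$ with $g\in W$.

To check (F4), consider the longest initial segment of our enumeration of $T$ that has a copy inside $V$ consisting of pairwise $\equiv$-equivalent vertices. It is not all of $T$. Fix such a copy, and let $u_0$ be the vertex to which the next vertex of $T$ should be attached. Write the other vertices of the copy as $gu_0$ with $g\in W$, where $W\subseteq\QQ$ is finite. Choose a neighborhood $V'\subseteq V$ of $u_0$ that the arrows in $W$ map into $V\setminus V'$, and so small that $u$ and the vertices $gu$ form a copy of the same kind for every $u\in V'$. If $(u,J)\in H$ is inside $V'$ and $y\in J$, then $y$ is adjacent to some $gu$, since otherwise $y$ would extend the copy.

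So $(U,\QQ,H)$ is a fan system. No restriction of an arrow in $\QQ$ has a stage as its kernel, and hence Theorem~\ref{thm:rec} shows that $G$ contains a Borel copy of $\K_0$. \qed

\section{Proof of Theorem~\ref{thm:neutral}}\label{sec:neutral}

In this section we assume that $X$ has no flat edges and that $G$ has no Borel copy of $\K_0$. We begin with some basic properties of rigidity.

\begin{Lemma}\label{lem:rigid}
Let $g$ be an arrow and let $E$ be a stage.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ker g$ is a stage, then $gv\prec v$ for all $v\in\dom g$.
\item If $g$ is $E$-rigid, then $\ker g\subseteq E$, and $g$ is rigid for every stage that includes $E$.
\item If $g$ is $E$-rigid, then so is every restriction of $g$, and so is every nonempty composition $r\circ g$ with an arrow $r\subseteq E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $v\preceq gv$, then $rgv=v$ for some arrow $r$. By Lemma~\ref{lem:persist}, $g$ is injective near $v$, so $\ker g$ is not a stage.

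(ii) If $gv=gw$, then $v\mathrel{E}gv=gw\mathrel{E}w$. The second assertion is immediate.

(iii) Each of these arrows is included in $E$, and its kernel includes the restriction of $\ker g$ to its domain.
\end{proof}

\begin{Lemma}\label{lem:exists}
For every stage $E$, there is an $E$-rigid arrow $g$ with $gv\sim v$ for all $v\in\dom g$.
\end{Lemma}

\begin{proof}
Suppose that $E$ is a stage on $U$. Let $\QQ$ be the set of arrows included in $E$, and let $H$ be the set of fans $(u,\{y\})$ with $u\mathrel{E}y$ and $u\prec y$. By Theorem~\ref{thm:rec}, it suffices to show that $(U,\QQ,H)$ is a fan system.

Condition (F1) holds because $gu\preceq u$, and (F2) holds with $m=t$ by Theorem~\ref{thm:descend}(a). Every nonempty open subset of $U$ contains an edge with $E$-related ends. This edge is not flat, so by Theorem~\ref{thm:descend}(b) it gives a fan in $H$. This proves (F3).

For (F4), take a longest descending path $v_0,\dots,v_n$ that lies in $V$ and in a single $E$-class. One exists by Theorem~\ref{thm:descend}(c). Choose $g_i\in\QQ$ with $g_iv_0=v_i$ for $1\leq i\leq n$. Choose a neighborhood $V'\subseteq V$ of $v_0$ that each $g_i$ maps into $V\setminus V'$, and so small that $u,g_1u,\dots,g_nu$ is a descending path for all $u\in V'$. If $(u,\{y\})\in H$ is inside $V'$, then $y$ is adjacent to some $g_iu$, since otherwise $y,u,g_1u,\dots,g_nu$ would be a longer such path.
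\end{proof}

Next we establish the converse of the implication that defines neutrality. Let $g$ be an arrow and let $E$ be a stage on $\im g$. Call $(g,E)$ \emphd{tame} if for every $v\in\dom g$ and every $E$-rigid arrow $r$ defined at $gv$,
\[
rgv\sim v\ \Longrightarrow\ rgv\sim gv.
\]

\begin{Lemma}\label{lem:tame}
Let $E$ be a stage and let $g$ be $E$-rigid. Then there is a tame pair $(g',E')$ such that $g'$ is a restriction of $g$ and $E'\subseteq E$.
\end{Lemma}

\begin{proof}
Suppose not. Let $g_0=g$, and let $E_0$ be the restriction of $E$ to $\im g$. Given the pair $(g_{j-1},E_{j-1})$, which is not tame, choose an $E_{j-1}$-rigid arrow $r_j$ witnessing this. Let $g_j$ be the restriction of $g_{j-1}$ to the nonempty $\Si$ set of all $v$ for which $r_jgv$ is defined and
\[
r_jgv\sim v,\qquad r_jgv\not\sim gv.
\]
Let $E_j$ be the restriction of $\ker r_j$ to $\im g_j$. It is a stage included in $E_{j-1}$.

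Take $v\in\dom g_t$, and put $u=gv$ and $l_j=r_ju$ for $1\leq j\leq t$. If $i<j$, then $(u,l_j)\in E_{j-1}\subseteq E_i$. Hence $l_j\in\im g_i$ and $r_il_j=r_iu=l_i$. The choice of $g_i$ now gives $l_i\not\sim l_j$, and Lemma~\ref{lem:rigid}(i) gives $l_i\neq l_j$. So $l_1,\dots,l_t$ form an independent set of neighbors of $v$, and all of them are $\preceq u$. By Theorem~\ref{thm:descend}(a), $v\preceq u$. This contradicts Lemma~\ref{lem:rigid}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
Suppose that the theorem fails for a stage $E=E_0$. We construct tame pairs $(g_j,E_j)$ for $j\geq1$ such that:
\begin{enumerate}[label=(\roman*)]
\item $g_j$ is $E_{j-1}$-rigid, $E_j\subseteq E_{j-1}$, and $g_jv\sim v$ for all $v\in\dom g_j$;
\item for each $w\in\dom g_{j+1}$, there is $v\in\dom g_j$ with $g_jv=w$ and $v\not\sim g_{j+1}w$.
\end{enumerate}
Lemmas~\ref{lem:exists} and~\ref{lem:tame} give $(g_1,E_1)$. Given $(g_j,E_j)$, note that $g_j$ is $E$-rigid and $E_j\subseteq E$, so the pair is not neutral. Hence there is an $E_j$-rigid arrow $r$ for which the $\Si$ set
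\[
D=\{v\in\dom(r\circ g_j): rg_jv\sim g_jv\text{ and }rg_jv\not\sim v\}
\]
is nonempty. Apply Lemma~\ref{lem:tame} to $E_j$ and the restriction of $r$ to $g_j(D)$ to obtain $(g_{j+1},E_{j+1})$.

Start with any $v_{\tau-1}\in\dom g_\tau$ and work backward using (ii). This gives $v_0,\dots,v_\tau$ with $v_j=g_jv_{j-1}$ and $v_{j-1}\not\sim v_{j+1}$ for all relevant $j$. Consecutive vertices are adjacent, and $v_0\succ\dots\succ v_\tau$ by Lemma~\ref{lem:rigid}(i).

We claim that $v_i\not\sim v_j$ whenever $j-i\geq2$, and we prove this by induction on $j-i$. The case $j-i=2$ is known. If $j-i\geq3$, then $v_j=rv_{i+1}$ for the arrow $r=g_j\circ\dots\circ g_{i+2}$, which is $E_{i+1}$-rigid by Lemma~\ref{lem:rigid}(iii). By induction, $v_j\not\sim v_{i+1}$. Since $(g_{i+1},E_{i+1})$ is tame, $v_j\not\sim v_i$.

We have found a descending path with $\tau$ edges, contrary to Theorem~\ref{thm:descend}(c).
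\end{proof}

\section{Finishing the proof}\label{sec:finish}

Assume that $G$ has no Borel copy of $\K_0$. We must find a Borel copy of $\Sg$. By Corollary~\ref{cor:flat}, some nonempty $\Si$ subset of $X$ has no flat edges. This subset is a core, so we replace $X$ by it. Theorem~\ref{thm:neutral} then applies.

\subsection{Tree systems}

Let $\Theta$ be a finite rooted tree, ordered with the root as its least element. Write $a^-$ for the parent of a nonroot node $a$. A \emphd{tree system} on $\Theta$ assigns to each node $a$ a stage $E_a$ on a set $U_a$, and to each nonroot node $a$ an arrow $g_a$ from $U_a$ onto $U_{a^-}$. For $b<a$, let $g_{a,b}\colon U_a\to U_b$ be the composition of the arrows along the path from $a$ to $b$. We require that:
\begin{enumerate}[label=(T\arabic*)]
\item $E_a\subseteq\ker g_a$ for every nonroot node $a$;
\item $(g_{a,b},E_b)$ is neutral whenever $b<a$.
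\end{enumerate}
By (T1), $\ker g_a$ is a stage. So Lemma~\ref{lem:rigid}(i) and (E3) show that no fiber of $g_a$ is a singleton.

A \emphd{thread} is a family of points $x_a\in U_a$ with $g_ax_a=x_{a^-}$ for every nonroot $a$. Since the arrows are onto, a partial thread on a downward closed set of nodes extends to a thread. In particular, each point of each $U_a$ lies on a thread.

Given a nonempty $\Si$ set of threads, we can \emphd{prune} the system by replacing each $U_a$ with the set of $a$-coordinates of these threads and restricting $E_a$ and $g_a$ accordingly. The new arrows are onto. The result is again a tree system, because an arrow that is rigid for a smaller stage is rigid for the original one. By pruning we can make all the sets $U_a$ as small as we like.

\begin{Lemma}[Separating]\label{lem:separate}
Let $r$ be an arrow and let $a\neq b$ be nodes. Any tree system can be pruned so that either $r(U_a)\cap U_b=\emptyset$, or $b<a$ and $g_{a,b}\subseteq r$. This property survives further pruning.
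\end{Lemma}

\begin{proof}
Suppose first that some thread has $x_a\notin\dom r$ or $rx_a\neq x_b$. Since $r$ is continuous and has clopen domain, pruning to the threads that are close to this one gives $r(U_a)\cap U_b=\emptyset$.

Otherwise $rx_a=x_b$ for all threads. If $b<a$, this says that $g_{a,b}\subseteq r$. If $b\not<a$, then $b$ is not the root. Fix a partial thread on the nodes that are $\leq a$ or $\leq b^-$. There are at least two ways to extend it to $b$, which is a contradiction. The last assertion is clear.
\end{proof}

Let $a$ be a node, and let $K$ be a set of children of $a$. To \emphd{split $a$ along $K$}, add a new child $a^*$ of $a$, and place above it a copy $d^*$ of every node $d$ that is greater than or equal to a member of $K$, with the copies ordered like the originals. Call the resulting tree $\Theta'$. Let $\pi\colon\Theta'\to\Theta$ fix the nodes of $\Theta$ and remove the stars from the others. Call a pair $b<d$ in $\Theta'$ \emphd{new} if $b=a$ and $d\geq a^*$. Every other pair $b<d$ satisfies $\pi b<\pi d$.

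\begin{Lemma}[Splitting]\label{lem:split}
For every tree system on $\Theta$, there is a tree system $(E'_d,g'_d)$ on $\Theta'$ such that $E'_d\subseteq E_{\pi d}$ for all $d$, and $g'_{d,b}\subseteq g_{\pi d,\pi b}$ for every pair $b<d$ that is not new.
\end{Lemma}

\begin{proof}
Theorem~\ref{thm:neutral} gives a neutral pair $(g,E)$ such that $g$ is $E_a$-rigid and $E\subseteq E_a$. Assign to $a^*$ the stage $\ker g$ and the arrow $g$. Assign to $a$ the stage $E$ and, if $a$ is not the root, the arrow $g_a$. Assign to every other node $d$ the stage $E_{\pi d}$ and, if $d$ is not the root, the arrow $g_{\pi d}$.

These data admit a thread. Indeed, pick $v\in\dom g$. On the unstarred nodes, use an old thread with $x_a=gv$, and on the starred nodes, use an old thread with $x_a=v$. Prune to the set of all threads, so that the arrows become onto. Then (T1) holds, and $E'_d\subseteq E_{\pi d}$ for all $d$, because $\ker g\subseteq E_a$.

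Let $b<d$ be a pair that is not new. The composition defining $g'_{d,b}$ uses the same arrows as the one defining $g_{\pi d,\pi b}$, except that when $b<a$ and $d\geq a^*$, the arrow $g$ is inserted just before $g_a$. Since $g\subseteq E_a\subseteq\ker g_a$, we have $g_agv=g_av$ for all $v\in\dom g$. Hence $g'_{d,b}\subseteq g_{\pi d,\pi b}$, and (T2) for this pair is inherited from the old system.

For the new pair $a<a^*$, condition (T2) holds by the choice of $(g,E)$. Finally, let $d>a^*$ and $v\in\dom g'_d$. Put $u=g_{\pi d,a}v$, so that $g'_{d,a}v=gu$. The arrow $g$ is $E_a$-rigid and $gu\sim u$. Since $(g_{\pi d,a},E_a)$ is neutral, $gu\sim v$. Now let $r$ be an $E'_a$-rigid arrow with $rgu\sim gu$. Since $(g,E)$ is neutral, $rgu\sim u$. The arrow $r\circ g$ is $E_a$-rigid by Lemma~\ref{lem:rigid}(iii), so the neutrality of $(g_{\pi d,a},E_a)$ gives $rgu\sim v$. This proves (T2).
\end{proof}

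\subsection{A Borel copy of $\Sg$}

Enumerate $\Q$ without repetitions as $q_0,q_1,\dots$, and enumerate the arrows as $r_0=\mathrm{id}_X,r_1,\dots$. For $y\subseteq\Q$, put $y_n=y\cap\{q_i:i<n\}$. Let $\Theta_n$ be the tree of all subsets of $\{q_i:i<n\}$, ordered by $\sqsubset$.

\begin{Claim}\label{cl:systems}
There are tree systems on the trees $\Theta_n$, with sets $U^n_a$ and compositions $g^n_{a,b}$, such that for all $n$ and all $y\subseteq\Q$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U^{n+1}_{y_{n+1}}\subseteq U^n_{y_n}$, and $U^n_{y_n}$ has diameter at most $2^{-n}$;
\item if $c\in y_n$ and $x=y\cap(-\infty,c)$, then $g^{n+1}_{y_{n+1},x_{n+1}}\subseteq g^n_{y_n,x_n}$;
\item if $i\leq n$ and $a\neq b$ are in $\Theta_n$, then either $r_i(U^n_a)\cap U^n_b=\emptyset$, or $b\sqsubset a$ and $g^n_{a,b}\subseteq r_i$.
\end{enumerate}
\end{Claim}

\begin{proof}
On the one-node tree $\Theta_0$, use the stage $X^2$. To pass from $n$ to $n+1$, put $q=q_n$. One after another, split each node $a\in\Theta_n$ with $a\subseteq(-\infty,q)$ along the set of its children $a\cup\{p\}$ with $p>q$, using Lemma~\ref{lem:split}. Name each added node $d^*$ by the set $d\cup\{q\}$.

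The nodes copied in the split at $a$ are exactly the sets $d\in\Theta_n$ with $d\cap(-\infty,q)=a$. So these splits do not interfere with one another, and every $d\in\Theta_n$ is copied once. The resulting tree is $\Theta_{n+1}$. The inclusion in (i) follows from Lemma~\ref{lem:split}.

A pair $b\sqsubset d$ in $\Theta_{n+1}$ is new in one of the splits only if $\min(d\setminus b)=q$. In (ii) we have $\min(y_{n+1}\setminus x_{n+1})=c\neq q$, so (ii) also follows from Lemma~\ref{lem:split}. Finally, prune to obtain the bound on diameters and, by Lemma~\ref{lem:separate}, condition (iii).
\end{proof}

The sets $U^n_a$ are clopen, so by (i), the intersection $\bigcap_nU^n_{y_n}$ consists of a single point $\psi(y)$. The map $\psi$ from the power set of $\Q$ to $X$ is continuous. No $g^n_{a,b}$ is a restriction of the identity, by (T2). Hence (iii) with $i=0$ shows that the sets $U^n_a$ of each level are pairwise disjoint, and so $\psi$ is injective.

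Let $c\in y_n$ and $x=y\cap(-\infty,c)$. By (ii), the point $g^n_{y_n,x_n}\psi(y)$ lies in $U^m_{x_m}$ for every $m\geq n$. Therefore
\begin{equation}\label{eq:limit}
g^n_{y_n,x_n}\psi(y)=\psi(x).
\end{equation}
By (T2), it follows that $\psi(x)\sim\psi(y)$ whenever $x\sqsubset y$.

Conversely, suppose that $\psi(x)\sim\psi(y)$. By Theorem~\ref{thm:descend}(b), we may assume that $\psi(x)=r_i\psi(y)$ for some $i$. Take $n\geq i$ with $x_n\neq y_n$. By (iii), $x_n\sqsubset y_n$ and $g^n_{y_n,x_n}\subseteq r_i$. Put $c=\min(y_n\setminus x_n)$ and $x'=y\cap(-\infty,c)$. Then $x'_n=x_n$, so \eqref{eq:limit} gives
\[
\psi(x')=g^n_{y_n,x_n}\psi(y)=r_i\psi(y)=\psi(x).
\]
Since $\psi$ is injective, $x=x'\sqsubset y$.

Thus the image of $\psi$ is a Borel copy of $\Sg$, and Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{All three obstructions are needed}\label{app:S}

The comparability graph of a forest order is $\{P_4,C_4\}$-free. Indeed, if $x<y$, then every neighbor of $y$ other than $x$ is a neighbor of $x$, and this fails in both directions for the middle edge of $P_4$ and for every edge of $C_4$. Each of $\KC$, $\K_0$, and $\Sg$ is such a comparability graph: for the first two, order each component lexicographically. So all three graphs satisfy the hypothesis of Theorem~\ref{thm:main}, and the next lemma shows that none can be dropped from its conclusion.

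\begin{Lemma}
The chromatic number of $\Sg$ is uncountable. None of the graphs $\KC$, $\K_0$, and $\Sg$ contains a Borel copy of another.
\end{Lemma}

\begin{proof}
The first statement is proved by the classical argument for Kurepa's tree. Suppose that $c$ is a proper coloring of $\Sg$ by natural numbers. Start with $x_0=\emptyset$ and $r_0=0$. Given $x_n$ and a rational $r_n>\sup x_n$, choose $y_n\sqsupseteq x_n$ with $\sup y_n<r_n$ and $c(y_n)=n$ if this is possible, and let $y_n=x_n$ otherwise. Pick rationals $\sup y_n<p<r_{n+1}<r_n$, and put $x_{n+1}=y_n\cup\{p\}$. The union $x=\bigcup_nx_n$ satisfies $x_n\sqsubseteq y_n\sqsubset x$ and $\sup x<r_n$ for all $n$. For $n=c(x)$, the set $x$ itself shows that the first choice was possible. Hence $c(y_n)=c(x)$, a contradiction.

For the second statement, note that $\KC$ is the only complete graph among the three and $\K_0$ is the only locally countable one. So it remains to show that $\Sg$ has no Borel copy of the other two. Let $C$ be a clique in $\Sg$, with union $y$. Every $x\in C$ is an initial segment of $y$, and if $x\neq y$, then $y\setminus x$ has a least element. Label $x$ by this rational, or by $\infty$ if $x=y$. Distinct members of $C$ get distinct labels, so $C$ is countable, which rules out $\KC$. If $\Sg$ had a Borel copy of $\K_0$, then labeling each of its components in this way would give a Borel coloring of $\K_0$ with countably many colors, which is impossible.
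\end{proof}

\section{Proof of Theorem~\ref{thm:class}, (1)$\Rightarrow$(5)}\label{app:finite}

We use the following result, which is stated in an equivalent form in \cite[Theorem 7.2]{AACHS}.

\begin{Theorem}[Kierstead--Penrice \cite{KP}]\label{thm:KP}
For every finite tree $T$ and all $t,r\geq1$, there is a finite tree $T'$ such that every graph with a \textup(not necessarily induced\textup) subgraph isomorphic to $T'$ contains a copy of $T$, $K_{t,t}$, or $K_{r+1}$.
\end{Theorem}

Fix a finite tree $T$ and integers $k,t\geq1$ such that every $\F$-free graph is $\{T,kK_{t,t}\}$-free. Let $r\geq1$, let $G$ be an $\F$-free Borel graph with $\omega(G)\leq r$, and let $D=D(r)$ be the number of vertices of the tree $T'$ from Theorem~\ref{thm:KP}.

Suppose first that $G$ is $K_{t,t}$-free. Put $A_0=V(G)$, and let $A_{i+1}$ be the set of vertices with at least $D$ neighbors in $A_i$. These sets are analytic. If $A_D$ were nonempty, we could greedily embed $T'$ as a subgraph, sending a root into $A_D$ and the vertices of depth $i$ into $A_{D-i}$. Hence $A_D=\emptyset$.

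We define Borel sets $B_i\supseteq A_i$ by downward induction, starting with $B_D=\emptyset$. Given $B_{i+1}$, the analytic set $A_i\setminus B_{i+1}$ induces a graph of maximum degree less than $D$. By the first reflection theorem \cite[Theorem 35.10]{Kec}, it is included in a Borel set $C_i$ with the same property. Put $B_i=B_{i+1}\cup C_i$. The sets $C_0,\dots,C_{D-1}$ cover $V(G)$, and $\chi_B(G[C_i])\leq D$ by \cite[Proposition 4.6]{KST}. So $\chi_B(G)\leq D^2$.

In general, take a maximal family of disjoint copies of $K_{t,t}$ in $G$ with no edges between them. It has fewer than $k$ members, so its union $Y$ has fewer than $2kt$ vertices. The neighborhood of each vertex of $Y$ is a Borel set with clique number at most $r-1$. The vertices outside $Y$ with no neighbor in $Y$ induce a $K_{t,t}$-free Borel graph. By induction on $r$, condition (5) holds with
\[
f(0)=0,\qquad f(r)=2kt\,\bigl(f(r-1)+1\bigr)+D(r)^2 .
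\]
This completes the proof of Theorem~\ref{thm:class}. \qed

\end{document}
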